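\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cV}{{\cal V}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Classification of integrable inhomogeneous spin chains with $U(1)^N$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $N$, which periodic nearest neighbor spin chains with $U(1)^N$ symmetry and arbitrary site dependent complex couplings have a higher local conserved charge. We assume only that, on each bond, the exchanges allowed in both directions connect the $N$ states. One charge of any range $3\le k<L/2$ forces the chain into one of two explicit families, and both families have commuting charges of all these ranges. We reduce every chain in these families exactly to twisted Perk-Schultz chains or to free fermions. The inhomogeneous $U(1)^2$ and $U(1)^3$ chains previously solved by a matrix product ansatz are gauge transforms of homogeneous ones. Interacting integrable chains whose inhomogeneity cannot be gauged away exist precisely when $N\ge4$.
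\end{abstract}

\maketitle

\section{Introduction}

The AdS/CFT correspondence \cite{Maldacena} identifies the energies of strings with the scaling dimensions of a gauge theory. Spin chains entered the subject when the planar one loop dilatation operator in the scalar sector of ${\cal N}=4$ super Yang-Mills theory was recognized as an integrable Hamiltonian \cite{MZ}. The Leigh-Strassler $\beta$-deformation \cite{LS} and its generalizations, dual to the backgrounds of Lunin, Maldacena and Frolov \cite{LM,Frolov}, lead to chains that conserve only the number of fields of each kind. Some of these chains are integrable and others are not \cite{BC,BR}. This raises the problem of finding all integrable chains with $U(1)^N$ symmetry.

For homogeneous Hermitian chains with $N=3$, Freyhult, Kristjansen and M{\aa}nsson \cite{FKM} found the couplings for which the Bethe ansatz $S$-matrix obeys the Yang-Baxter equation. Lazo \cite{Lazo1} studied general $N$ with the matrix product ansatz (MPA) of \cite{AL}. The known solutions for general $N$ include the Perk-Schultz models \cite{PS} and their versions with multiplicities, in which a state is replaced by a class of states that do not exchange with one another \cite{MM,Maassarani,KY}. Pozsgay \cite{Pozsgay} recently showed that a homogeneous isotropic chain with two such classes stays integrable when the exchange acts on the internal states by an arbitrary unitary matrix. Site dependent couplings were considered by Lazo in \cite{Lazo2}, for $N=2$ and $N=3$. The constraints found there express the consistency of one ansatz, and do not decide whether the remaining chains are integrable.

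A criterion that depends on no ansatz is the existence of local conserved charges. Grabowski and Mathieu \cite{GM} proposed a test based on three-site charges, and applied it, among other models, to staggered XXZ chains. Shiraishi \cite{Shiraishi} showed how to exclude charges of all ranges up to half the length of the chain. His method has since settled several translation invariant classes \cite{SCS,SS,SW}, and for translation invariant chains Reshetikhin's three-site condition is now known to imply integrability \cite{Hokkyo2,SSI}. Without translation invariance, the closest result is that of Hokkyo \cite{Hokkyo}. Under two nondegeneracy assumptions he reduced the exclusion of higher charges to a three-site problem, and he proved that the XXZ chain with uniform couplings loses these charges in any nonuniform longitudinal field.

In this paper we obtain necessary and sufficient conditions for all $N$, with every exchange amplitude, diagonal coupling and field free to vary from site to site. Neither Hermiticity nor the existence of an $R$-matrix is assumed. The answer contains two kinds of chains that violate the constraints of \cite{Lazo2}, and we solve both. One of them lies outside the second assumption of Hokkyo's test and needs a separate argument.

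\section{The inhomogeneous spin chains}

Each site $j$ of a ring of $L$ sites carries states $|a\rangle$, $a=1,\dots,N$, which we call colors. Bond $j$ joins the sites $j$ and $j+1$. With $E^{ab}=|a\rangle\langle b|$, the general nearest neighbor Hamiltonian that conserves all the numbers $N_a=\sum_jE_j^{aa}$ is
\begin{equation}\label{H}
H=\sum_{j=1}^L\Big(\sum_{a\ne b}t_j(a,b)E_j^{ba}E_{j+1}^{ab}+\sum_{a,b}\Gamma_j(a,b)E_j^{aa}E_{j+1}^{bb}\Big).
\end{equation}
The couplings are arbitrary complex numbers. For $N=3$ this is the model of \cite{Lazo2}. We put
\[
t_j(a,a)=0,\qquad w_j(a,b)=t_j(a,b)\,t_j(b,a).
\]
Let $G_j$ be the graph on the colors whose edges are the pairs with $w_j(a,b)\neq0$. We assume that \emph{each $G_j$ is connected}. The graphs may differ from bond to bond, and additional one-way exchanges are allowed.

Expand an operator in products of identities and traceless one-site matrices. Its \emph{range} is the least $k$ such that the traceless factors of each product lie within $k$ consecutive sites. A \emph{charge} is any operator that commutes with $H$. It need not be translation invariant, Hermitian or $U(1)^N$ invariant.

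To describe the integrable chains, divide the colors into $m\ge2$ nonempty classes $\alpha=1,\dots,m$. Let $\hat a$ be the class of $a$, and define
\begin{equation}\label{X}
\Pi_j^\alpha=\sum_{\hat a=\alpha}E_j^{aa},\qquad X_j=\sum_{\hat a\ne\hat b}\tau_j(a,b)E_j^{ba}E_{j+1}^{ab}.
\end{equation}
The numbers $\tau_j$ are required to obey, for colors in pairwise different classes,
\begin{equation}\label{flat}
\tau_j(a,b)\tau_j(b,a)=1,\qquad
\tau_j(a,b)\tau_{j+1}(a,c)\tau_j(b,c)=\tau_{j+1}(a,b)\tau_j(a,c)\tau_{j+1}(b,c).
\end{equation}
The second condition is empty when $m=2$. A chain is of \emph{type A} if
\begin{equation}\label{A}
H=\sum_jP_j+\sum_a\mu_aN_a,\qquad
P_j=JX_j+\Delta\sum_\alpha\epsilon_\alpha\Pi_j^\alpha\Pi_{j+1}^\alpha+\zeta\sum_{\alpha\ne\beta}\sgn(\alpha-\beta)\,\Pi_j^\alpha\Pi_{j+1}^\beta,
\end{equation}
with $\epsilon_\alpha=\pm1$ and $\Delta^2-\zeta^2=J^2\ne0$. It is of \emph{type B} if $m=2$ and
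\begin{equation}\label{B}
H=\sum_j\big(J_jX_j+V_j\Pi_j^1\big)+\sum_a\mu_aN_a,
\end{equation}
with arbitrary $J_j\ne0$ and $V_j$. The $\mu_a$ are arbitrary in both cases. We call a chain of type A \emph{interacting} if $m\ge3$, or if $m=2$ and $(\epsilon_1+\epsilon_2)\Delta\ne0$. The other chains of type A are also of type B.

\begin{theorem}\label{main}
Let $N\ge2$ and $L\ge7$, and let every $G_j$ be connected. The following are equivalent:
\begin{itemize}
\item[(a)] $H$ has a charge of range $k$ for some $3\le k<L/2$;
\item[(b)] $H$ is of type A or of type B;
\item[(c)] $H$ has mutually commuting charges $Q_k$, one for each range $2\le k<L/2$.
\end{itemize}
For an interacting chain of type A, every charge of range less than $L/2$ is a linear combination of the $Q_k$ and a conserved sum of one-site operators.
\end{theorem}

Clearly (c) implies (a). Sections \ref{sec:charges} and \ref{sec:constraints} show that (a) implies (b). Section \ref{sec:solution} solves the chains (\ref{A}) and (\ref{B}) and proves the remaining statements.

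\section{The local charges}\label{sec:charges}

We follow the strategy of \cite{Shiraishi,Hokkyo} and examine the two longest layers of $[Q,H]$. The reduction to (\ref{y}) below, and the reduction to a three-site problem in case (i) of Lemma \ref{lead}, are due to Hokkyo \cite{Hokkyo}. We derive them in a form that also covers case (ii).

Write
\[
H=\text{const}+\sum_j(h_j+f_j),\qquad h_j|ab\rangle=t_j(a,b)|ba\rangle+d_j(a,b)|ab\rangle ,
\]
where the matrix $d_j$ has zero row and column sums, and $f_j$ is a traceless diagonal matrix on site $j$ with entries $f_j(a)$. All data are extended periodically to $j\in\mathbb Z$.

For an interval $I=[l,r]$ with $l<r$, let $\cA_I$ be the space of operators on $I$ whose partial trace over either end site vanishes. Let $\pi$ be the projection onto $\cA_I$ that discards the terms acting as the identity on an end site. The maps
\[
\cL O=[h_{l-1},O],\qquad \cR O=[O,h_r]
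\]
send $\cA_{[l,r]}$ to $\cA_{[l-1,r]}$ and $\cA_{[l,r+1]}$. Each is a linear map applied to one end factor of the tensor product, so they commute. They are also injective. For example, a matrix on site $r$ that commutes with $h_r$ commutes with $E^{ab}$ and $E^{ba}$ for all edges of $G_r$. Since $G_r$ is connected, it is a scalar.

We may therefore identify each $O\in\cA_I$ with its extensions by $\cL$ and $\cR$ to larger intervals. The $\cA_{[l,r]}$ then become subspaces $W[l,r]$ of a single vector space $W$. We write $W(-\infty,r]$ and $W[l,\infty)$ for the corresponding unions. They satisfy
\begin{equation}\label{cap}
W(-\infty,r]\cap W[l,\infty)=W[l,r]\qquad(l<r).
\end{equation}
Indeed, on a large interval an element of the left side lies in the image of $\tilde\cL\otimes{\rm id}$ and in the image of ${\rm id}\otimes\tilde\cR$. Here $\tilde\cL$ and $\tilde\cR$ are iterated extensions, acting on the different factors $l$ and $r$. The intersection of these images is the image of $\tilde\cL\otimes{\rm id}\otimes\tilde\cR$.

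Let $Q$ be a charge of range $2\le k<L/2$. Since $H$ commutes with the $N_a$, the weight components of $Q$ are conserved separately. We may thus assume $[N_a,Q]=\omega_aQ$. Because $L>2k$, every term of $Q$ or of $[Q,H]$ lies in a unique shortest arc of the ring. Let $Q_I\in\cA_I$ be the part of $Q$ with shortest arc $I$.

The terms of length $k+1$ in $[Q,H]=0$ give $\cR Q_{[j,j+k-1]}=\cL Q_{[j+1,j+k]}$. Hence all the $Q_I$ with $|I|=k$ are the same nonzero element of $W$. By (\ref{cap}) this element has a representative $y_j\in\cA_{[j,j+1]}$ for every $j$, and
\begin{equation}\label{y}
[y_j,h_{j+1}]=[h_j,y_{j+1}],\qquad y_j\ne0 .
\end{equation}
For $k\ge3$ the terms of length $k$ give the following identity in $W$:
\begin{equation}\label{S}
S_{j+1}-S_j=C_j,\qquad S_j=Q_{[j,j+k-2]},\qquad C_j=\pi[Q_I,H_I],\quad I=[j,j+k-1].
\end{equation}
Here $H_I$ is the sum of the $h_i$ and $f_i$ that act inside $I$.

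\subsection{The leading terms}

When two consecutive bonds $j,j+1$ are fixed, we omit the index of the first and mark the second by a prime. Let $p$ and $p'$ be $U(1)^N$ invariant operators on these bonds, with $p|ab\rangle=s(a,b)|ba\rangle+e(a,b)|ab\rangle$ and $s(a,a)=0$, and similarly for $p'$. Put
\[
Z=[p,h']-[h,p'],\qquad x=d(a,c)-d(a,b).
\]
Then
\begin{align}
\langle bca|Z|abc\rangle&=t(a,b)s'(a,c)-s(a,b)t'(a,c)&&(b,c\ne a),\label{Z1}\\
\langle abc|Z|bca\rangle&=s(b,a)t'(c,a)-t(b,a)s'(c,a)&&(b,c\ne a),\label{Z2}\\
\langle acb|Z|abc\rangle&=t'(b,c)[e(a,c)-e(a,b)]-s'(b,c)\,x&&(b\ne c).\label{Z3}
\end{align}
The diagonal elements of $Z$ vanish, and so does $\langle cba|Z|abc\rangle$ for distinct $a,b,c$. Every color has a neighbor in $G$ and in $G'$. So if $Z=0$, then (\ref{Z1}) and (\ref{Z2}) give functions $u,v$ such that
\begin{equation}\label{uv}
s(a,b)=u(a)t(a,b)=v(b)t(a,b),\qquad s'(a,b)=u(a)t'(a,b)=v(b)t'(a,b).
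\end{equation}

\begin{lemma}\label{lead}
If (\ref{y}) has a solution of weight $\omega$, one of the following holds for all $j$.
\begin{itemize}
\item[(i)] $\omega=0$ and $y_j=uh_j$ with a constant $u$.
\item[(ii)] $\omega=0$, and the colors split into two classes such that $h_j=h_j^++h_j^-$, where $h_j^+$ contains only exchanges $|ab\rangle\to|ba\rangle$ with $\hat a=1$, $\hat b=2$, and $h_j^-$ only the opposite ones. Moreover $y_j=u_1h_j^++u_2h_j^-$ with constants $u_1\neq u_2$.
\item[(iii)] $N=2$ and $d_j=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega=0$, and use (\ref{uv}) with $p=y_j$, $p'=y_{j+1}$. Each bond belongs to two consecutive pairs, so $u$ and $v$ do not depend on $j$. Also $u(a)=v(b)$ whenever some $t_j(a,b)\ne0$. All neighbors of a given color therefore have the same $u$. By connectedness, either $u$ is constant, or it takes two values and every nonzero $t_j(a,b)$ has $u(a)\ne u(b)$.

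Apply (\ref{Z3}) to both orientations of an edge $bc$ of $G'$. This gives $e(a,c)-e(a,b)=u(b)x=u(c)x$. Recall that the rows of $d$ and $e$ sum to zero. For constant $u$ we get $e=ud$, which is (i). Otherwise $x=0$ on every edge, so $d=e=0$, which is (ii).

Let $\omega\ne0$. If $N=2$ and $\omega=\pm(2,-2)$, then $y_j$ is a multiple of $E^{12}\otimes E^{12}$ or of its transpose. The part of (\ref{y}) diagonal on site $j$ says that $y_{j+1}$ commutes with the diagonal part of $h_j$. That part is a multiple of $\sigma^z\otimes\sigma^z$, so it vanishes. This is (iii).

We exclude all other nonzero weights. For an oriented edge $ab$ of $G$, let $t(a,b)\Phi^{ab}$ be the coefficient of $E_j^{ba}$ in $y_j$. For an oriented edge $a'b'$ of $G'$, let $t'(b',a')\Psi^{a'b'}$ be the coefficient of $E_{j+2}^{b'a'}$ in $y_{j+1}$. These are traceless matrices on site $j+1$, and (\ref{y}) gives
\begin{equation}\label{Phi}
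[\Phi^{ab},E^{a'b'}]=[E^{ab},\Psi^{a'b'}].
\end{equation}
The weight of $\Phi^{ab}$, and of $\Psi^{ab}$, is that of $E^{ab}$ plus $\omega$. So each of these matrices is diagonal or a multiple of one off-diagonal matrix unit.

Suppose that $\Phi^{ab}$ is a nonzero multiple of $E^{\bar a\bar b}$, with $\bar a\ne\bar b$. The right side of (\ref{Phi}) has entries only in row $a$ and column $b$. If $\bar a\ne a$, the choice $a'=\bar b$ shows that $b$ is the only $G'$-neighbor of $\bar b$, and so $\bar b\ne b$. If $\bar b\ne b$, the choice $b'=\bar a$ shows that $a$ is the only $G'$-neighbor of $\bar a$, and so $\bar a\ne a$. Since $\omega\ne0$, both conclusions hold. The same argument applies to $\Psi$, with $G$ in place of $G'$.

If $\bar b=a$ or $\bar a=b$, then $\{a,b\}$ is a component of $G'$, and we are in the case $N=2$, $\omega=\pm(2,-2)$ already treated. Otherwise the four colors are distinct. By (\ref{Phi}), $\Psi^{\bar bb}$ and $\Psi^{a\bar a}$ are then nonzero, and their weights make them multiples of $E^{\bar aa}$ and $E^{b\bar b}$. The preceding paragraph shows that $\{a,b\}$ is a component of $G$, which is impossible for $N\geq4$.

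Thus all $\Phi$ are diagonal, and by symmetry so are all $\Psi$. Their weights allow them to be nonzero for at most one ordered pair $(a,b)$. By (\ref{Phi}), the diagonal matrix $\Psi^{ab}$ then commutes with at least one of the two matrix units of each edge of $G$, so it vanishes. The coefficient of $E_{j+2}^{b'a'}$ in (\ref{y}) now gives $[y_j,E_{j+1}^{a'b'}]=0$ for all oriented edges of $G'$. Hence $y_j=0$, a contradiction.
\end{proof}

In case (iii) the chain is already of type B. We are left with (i) and (ii), where $Q$ is $U(1)^N$ invariant.

\subsection{The next order}

\begin{lemma}\label{sum}
Let $S_j\in W[j,j+k-2]$ satisfy $S_{j+1}-S_j=\sum_iC_{j,i}$, where $C_{j,i}\in W[i,i+2]$ vanishes unless $j\le i\le j+k-2$. Then there are $q_i\in W[i,i+1]$ such that $q_{i+1}-q_i=\sum_jC_{j,i}$.
\end{lemma}

\begin{proof}
Define
\[
q_i=S_i-\sum_{j<i}\sum_{l\ge i}C_{j,l}=S_{i-k}+\sum_{j=i-k}^{i-1}\sum_{l<i}C_{j,l}.
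\]
The first expression has the required differences and lies in $W[i,\infty)$. The second lies in $W(-\infty,i+1]$. Now use (\ref{cap}).
\end{proof}

Consider case (i) with $k\ge3$, normalized to $u=1$. For $I=[l,r]$ let
\[
T_I=[\cdots[[h_l,h_{l+1}],h_{l+2}],\cdots,h_{r-1}] .
\]
This is the extension to $I$ of any one of the $h_i$ inside $I$, and $Q_I=T_I$ for $|I|=k$. Define
\[
F_i=[h_i,f_i+f_{i+1}],\qquad A_i=\pi[h_i,[h_i,h_{i+1}]],\qquad B_i=\pi[h_{i+1},[h_{i+1},h_i]].
\]
We claim that, in $W$,
\begin{equation}\label{C}
\pi[T_I,H_I]=\sum_{i=l}^{r-1}F_i-\sum_{i=l}^{r-2}(A_i-B_i)+\frac12\sum_{i=l}^{r-3}(A_{i+1}-B_i).
\end{equation}

The fields give the first sum by the Leibniz rule. Call the contribution of the bonds $C^0[l,r]$. It is $0$ for one bond and $B_l-A_l$ for two. For three or more bonds, let $H^\circ=h_{l+1}+\dots+h_{r-2}$. Since $h_l$ and $h_{r-1}$ commute, the Jacobi identity gives
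\[
C^0[l,r]-C^0[l+1,r]-C^0[l,r-1]+C^0[l+1,r-1]=\pi\big[[[H^\circ,h_l],h_{r-1}],T_{[l+1,r-1]}\big].
\]
The right side vanishes for four or more bonds, because $[H^\circ,h_l]=[h_{l+1},h_l]$ then commutes with $h_{r-1}$. For three bonds, numbered $1,2,3$, it equals $\pi\,\partial[h_1,\partial h_3]$ with $\partial=[h_2,\,\cdot\,]$. From $\partial^2[h_1,h_3]=0$ we have
\[
\partial[h_1,\partial h_3]=\tfrac12[h_1,\partial^2h_3]-\tfrac12[\partial^2h_1,h_3],
\]
whose projection is $\frac12(A_2-B_1)$. Induction on the length proves (\ref{C}).

In the sum of (\ref{C}) over all intervals of $k$ sites, $F_i$ has coefficient $k-1$. The coefficient of $A_i-B_i$ is $-(k-2)+\frac12(k-3)=-\frac12(k-1)$. We apply Lemma \ref{sum} to (\ref{S}) and divide by $k-1$. The result is a sequence of $U(1)^N$ invariant operators $q_j\in\cA_{[j,j+1]}$ such that, on every pair of consecutive bonds,
\begin{equation}\label{resh}
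\pi\rho=Z,\qquad\rho=\tfrac12[h+h',[h,h']],\qquad p=q_j+F_j,\quad p'=q_{j+1}.
\end{equation}
The range $k$ has disappeared from this equation.

\section{The constraints on the couplings}\label{sec:constraints}

We first solve (\ref{resh}) for arbitrary $N$. Case (ii) is treated in the last subsection.

\subsection{The three-site equations}

We have $2\rho=h^2h'-2hh'h+h'h^2-h'^2h+2h'hh'-hh'^2$, where each factor either exchanges two colors or acts diagonally. Put $\sigma(a,b)=\frac12[d(a,b)+d(b,a)]$ and
\[
\kappa=\sigma(a,b)-\sigma'(a,c)+d'(b,c)-d(b,c).
\]
Collecting the terms gives
\begin{align}
\langle bca|\rho|abc\rangle&=t(a,b)t'(a,c)\,\kappa&&(b,c\ne a),\label{R1}\\
\langle abc|\rho|bca\rangle&=t(b,a)t'(c,a)\,\kappa&&(b,c\ne a),\label{R2}\\
\langle acb|\rho|abc\rangle&=\tfrac12t'(b,c)\big\{x^2+x[d'(c,b)-d'(b,c)]+w(a,b)+w(a,c)\big\}&&(b\ne c),\label{R3}\\
\langle abc|\rho|abc\rangle&=w(a,b)[d'(b,c)-d'(a,c)]-w'(b,c)[d(a,b)-d(a,c)],\label{R4}\\
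\langle cba|\rho|abc\rangle&=t'(a,b)t(a,c)t'(b,c)-t(a,b)t'(a,c)t(b,c)&&(a,b,c\text{ distinct}).\label{R5}
\end{align}
By (\ref{resh}), $\rho-Z$ is an operator on the first two sites plus an operator on the last two. Its elements that change both end sites therefore vanish. In particular,
\begin{equation}\label{hex}
t(a,b)t'(a,c)t(b,c)=t'(a,b)t(a,c)t'(b,c)\qquad(a,b,c\text{ distinct}).
\end{equation}
On edges put $\lambda=s/t$ and $\lambda'=s'/t'$. Comparing (\ref{R1}), (\ref{R2}) with (\ref{Z1}), (\ref{Z2}) gives
\begin{equation}\label{lam}
\lambda'(a,c)-\lambda(a,b)=\kappa=\lambda(b,a)-\lambda'(c,a)\qquad(ab\in G,\ ac\in G').
\end{equation}
The difference of (\ref{R3}) and (\ref{Z3}) is independent of $a$. For $t'(b,c)\ne0$ we divide it by $t'(b,c)$ and call the result $\cE_{bc}$. Finally, (\ref{R4}) is a function of $(a,b)$ plus a function of $(b,c)$.

It is convenient to use
\[
D(a,b,c)=d(a,b)+d(b,c)-d(a,c)-d(b,b),\qquad U(a,b)=D(a,b,a)=U(b,a).
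\]
The function $D$ is unchanged when one-site terms are added to $d$. It determines $d$, because for fixed $b$ it equals $-d(a,c)$ up to such terms. It also obeys
\begin{equation}\label{DU}
D(a,b,c)+D(b,a,c)=U(a,b),\qquad D(a,b,c)+D(a,c,b)=U(b,c).
\end{equation}
Let $\theta(a,b)=\frac12[\lambda(a,b)-\lambda(b,a)]$, and similarly $\theta'$. For $ab\in G$ and $bc\in G'$ define
\begin{equation}\label{xi}
\begin{split}
\xi(b,a)&=\theta(b,a)+\sigma(a,b)-d(a,b)+d'(a,b)-d'(b,b),\\
\xi'(b,c)&=\theta'(b,c)+\sigma'(b,c)-d'(b,c)+d(b,c)-d(b,b).
\end{split}
\end{equation}
We then have the following system:
\begin{align}
&w(a,b)D'(a,b,c)=w'(b,c)D(a,b,c),\label{E1}\\
&D(a,b,c)[2\xi'(b,c)-D(a,b,c)]=w(a,b)+w(a,c)-w(b,c)&&(bc\in G'),\label{E2}\\
&D'(a,b,c)[2\xi(b,a)-D'(a,b,c)]=w'(b,c)+w'(a,c)-w'(a,b)&&(ab\in G),\label{E3}\\
&\xi'(b,c)-D(a,b,c)=\xi(b,a)-D'(a,b,c)&&(ab\in G,\ bc\in G'),\label{E4}\\
&\xi'(b,c)+\xi'(c,b)=U(b,c),\qquad\xi(a,b)+\xi(b,a)=U'(a,b).\label{E5}
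\end{align}
The colors need not be distinct here.

To obtain (\ref{E1}), add the values of (\ref{R4}) at $(a,b,c)$ and $(b,b,b)$, and subtract those at $(b,b,c)$ and $(a,b,b)$. To obtain (\ref{E2}), note that
\[
\cE_{bc}+\cE_{cb}=x^2+2x[\theta'(b,c)+\sigma'(b,c)-d'(b,c)]+w(a,b)+w(a,c).
\]
Equate this to its value at $a=b$, using $x=d(b,c)-d(b,b)-D(a,b,c)$. Equation (\ref{E3}) is the mirror image of (\ref{E2}), since $\pi\rho=Z$ keeps its form when the three sites are reflected and the signs of $p,p'$ are changed. Equation (\ref{E4}) is the average of the two relations (\ref{lam}), with $a$ and $b$ interchanged. Equation (\ref{E5}) follows from (\ref{xi}).

\subsection{The classes}

Let $bc\in G'$ and $w(a,b)=0$. Equations (\ref{E1}) and (\ref{E2}) give
\begin{equation}\label{twin}
D(a,b,c)=0,\qquad w(a,c)=w(b,c).
\end{equation}
Suppose that $bc$ belongs to $G'$ but not to $G$, and let $a$ be a $G$-neighbor of $c$. By (\ref{twin}), $a$ must also be a $G$-neighbor of $b$. Equation (\ref{hex}) for the triples $(b,a,c)$ and $(c,a,b)$ then gives $t(b,c)\ne0$ and $t(c,b)\ne0$, a contradiction. Thus $G'\subseteq G$, and by reflection $G'=G$. All bonds have the same graph.

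Now (\ref{twin}) says that nonadjacent colors have the same neighbors. Nonadjacency is therefore an equivalence relation. Its $m\ge2$ classes are the classes of Theorem \ref{main}, and $w_j(a,b)$ depends only on $\hat a,\hat b$.

The same is true of $d_j$. Let $\hat a=\hat b$. For $c$ outside this class, (\ref{twin}) gives $d(a,c)-d(b,c)=d(a,b)-d(b,b)$. For $c$ inside it, choose a color $o$ outside and apply this identity to the pairs $(a,c)$ and $(b,c)$. Subtraction gives $d(a,c)-d(b,c)=d(a,o)-d(b,o)$. So $d(a,c)-d(b,c)$ is independent of $c$, and it vanishes because the rows of $d$ sum to zero. Reflection gives the statement for the second argument.

There are no one-way exchanges inside a class. Suppose that $\hat b=\hat c$ and $t'(b,c)\ne0$. Then $x=0$, so $\cE_{bc}=w(a,b)-e(a,c)+e(a,b)$. For $o$ outside the class, (\ref{lam}) gives $\lambda'(o,b)=\lambda'(o,c)$, so $\cE_{ob}-\cE_{oc}=e(a,c)-e(a,b)$. Both expressions are independent of $a$, and hence so is $w(a,b)$. This contradicts $w(b,b)=0\ne w(o,b)$.

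\subsection{The two-site couplings}

Put $c=a$ in (\ref{E4}), and add the equation with $a$ and $b$ interchanged. By (\ref{E5}) we get $U=U'$, and then $\xi=\xi'$. Equation (\ref{E2}) with $a=c$ reads $U(b,c)[2\xi(b,c)-U(b,c)]=0$. On every edge we therefore have
\begin{equation}\label{sq}
U=U',\qquad\xi=\xi',\qquad\xi(a,b)+\xi(b,a)=U(a,b),\qquad\xi(a,b)^2=\xi(b,a)^2.
\end{equation}

\emph{Two classes.} On edges, $w_j$ and $U$ are single numbers. The number $U$ determines $d$, so $d$ is independent of $j$. Equation (\ref{E1}) with $c=a$ gives $(w-w')U=0$.

If $U\ne0$, then $w_j=J^2$ is constant and $\xi(a,b)=U/2$. The two-site couplings are those of (\ref{A}), with $\tau_j=t_j/J$, $\epsilon_1=\epsilon_2=1$ and $\Delta=-U/2$. For two classes the term with $\zeta$ sums to zero around the ring, so $\zeta$ can be chosen to satisfy $\Delta^2-\zeta^2=J^2$.

If $U=0$, then $d=0$. The two-site couplings are those of (\ref{B}), with $J_j^2=w_j$ and $\tau_j=t_j/J_j$. By (\ref{E4}), $\xi(a,b)$ is independent of $b$. As $\xi(a,b)=-\xi(b,a)$, it depends only on $\hat a$.

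\emph{Three or more classes.} Let $a,b,c$ be in different classes, and abbreviate $w(a,b)$ to $w_{ab}$. Denote the common value in (\ref{E4}) by $z=z(a,b,c)$. By (\ref{DU}) and (\ref{sq}), the left side of (\ref{E4}) is odd under $b\leftrightarrow c$ and the right side is odd under $a\leftrightarrow b$. So $z$ is totally antisymmetric. Equation (\ref{E2}), together with (\ref{E3}) for the triple $(c,b,a)$, gives
\begin{equation}\label{z}
\xi(b,c)^2-z^2=w_{ab}+w_{ac}-w_{bc}=w'_{ab}+w'_{ac}-w'_{bc}.
\end{equation}
Adding two permutations of this equation shows that $w=w'$.

Equation (\ref{E1}) for $(a,b,c)$ and $(c,b,a)$ now reads $w_{ab}[\xi(b,a)\mp z]=w_{bc}[\xi(b,c)\mp z]$. Hence
\begin{equation}\label{n}
w_{ab}\,\xi(b,a)=w_{bc}\,\xi(b,c)=:n_b .
\end{equation}
Define $n_a$ and $n_c$ in the same way within this triple. By (\ref{sq}), $n_a^2=n_b^2=n_c^2$. The first identity in (\ref{DU}) reads $\xi(b,c)+\xi(a,c)=\xi(a,b)+\xi(b,a)$. With its cyclic permutations it gives
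\[
n_a\Big(\frac1{w_{ac}}-\frac1{w_{ab}}\Big)=n_b\Big(\frac1{w_{ab}}-\frac1{w_{bc}}\Big)=n_c\Big(\frac1{w_{bc}}-\frac1{w_{ac}}\Big).
\]
If $n_a\ne0$, the three brackets agree up to sign and add to zero, so they vanish. If $n_a=0$, then (\ref{z}) gives $w_{ab}+w_{ac}-w_{bc}=-z^2$ for every ordering of the triple. In both cases $w_{ab}=w_{bc}=w_{ac}$. Thus $w_j$ takes one value $J^2$ on all edges and all bonds.

By (\ref{n}), $\xi(b,a)=\xi_b$ is independent of $a$; two colors $a$ of the same class are compared through a third class. By (\ref{sq}), $\xi_b=\frac12[U(a,b)+U(b,c)-U(a,c)]$. So $\xi_b$ depends only on $\hat b$ and not on $j$, and its square is the same for all $b$. Using also (\ref{z}), we may write
\[
\xi_b=-\epsilon_{\hat b}\Delta,\qquad z=\pm\zeta,\qquad\zeta^2=\Delta^2-J^2 .
\]
Equation (\ref{E4}) gives $D=D'$ when $\hat a,\hat c\ne\hat b$, and both vanish otherwise. Hence $d$ is independent of $j$.

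It remains to fix the signs of $z$. We now use classes as arguments. Up to one-site terms, $d(\alpha,\beta)$ equals $-D(\alpha,1,\beta)$. This function vanishes if $\alpha=1$ or $\beta=1$. For $\alpha,\beta\neq1$ it equals $-\xi_\alpha-\xi_1$ on the diagonal and $z(\alpha,1,\beta)-\xi_1$ off the diagonal. Computing $D(\alpha,\beta,\gamma)$ from these values, for distinct $\alpha,\beta,\gamma\ne1$, gives
\[
z(\alpha,1,\beta)+z(\beta,1,\gamma)+z(\gamma,1,\alpha)=-z(\alpha,\beta,\gamma)=\pm\zeta .
\]
If $\zeta\ne0$, the three terms on the left cannot all be equal. The relation $z(\alpha,1,\beta)=\zeta$ thus has no cyclic triple and is a total order. After renumbering the classes $2,\dots,m$ we have $z(\alpha,1,\beta)=\zeta\sgn(\alpha-\beta)$, and this also holds if $\zeta=0$.

The matrix $\Delta\epsilon_\alpha\delta_{\alpha\beta}+\zeta\sgn(\alpha-\beta)$ has the same $D(\alpha,1,\beta)$ as $d$. The two differ by one-site terms independent of $j$, which can be absorbed in the $\mu_a$. Finally, $\tau_j=t_j/J$ obeys (\ref{flat}) by (\ref{hex}). The two-site couplings are those of (\ref{A}).

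\subsection{The fields}

Put $g_j(a)=f_j(a)-f_{j+1}(a)$, so that $F_j|ab\rangle=t_j(a,b)[g_j(a)-g_j(b)]\,|ba\rangle$. Bond $j$ enters (\ref{resh}) once with $p=q_j+F_j$ and once with $p'=q_j$. Let $\xi^{(j)}$ be the function $\xi=\xi'$ of the bonds $j,j+1$. Since $d$ is independent of $j$, the definitions (\ref{xi}) give, on every edge,
\[
g_j(a)-g_j(b)=\xi^{(j)}(a,b)-\xi^{(j-1)}(a,b).
\]
If $m\ge3$, or if $m=2$ and $U\ne0$, the right side vanishes. The traceless fields $f_j$ are then uniform, and $H$ is of type A. If $m=2$ and $U=0$, the right side depends only on $\hat a$, so $g_j$ is constant on each class. Then $f_j(a)-f_1(a)$ depends only on $j$ and $\hat a$, and $H$ is of type B. This settles case (i).

\subsection{Independent right and left moving terms}

In case (ii) we name the classes so that $u_1\ne0$. On their common site, $h_i^+$ and $h_{i\pm1}^-$ change the class in the same direction, so both of their products vanish. Hence $Q_I=u_1T_I^++u_2T_I^-$ for $|I|=k$, where $T_I^\pm$ is the nested commutator of the $h_i^\pm$.

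Grade the $U(1)^N$ invariant operators on an interval by their \emph{flows}. The flow through a bond is the net number of colors of class 1 carried across it to the right. Flows add in products and are preserved by $\pi$. An operator with flow $+1$ through an end bond commutes with the $h^-$ just outside that end, for the reason given above. Its extension on that side therefore involves only $h^+$.

Fix a bond $i$, and sum (\ref{S}) over the $k-1$ intervals that contain it:
\[
S_{i+1}-S_{i-k+2}=\sum_{j=i-k+2}^{i}C_j .
\]
Represent both sides on a larger interval, and keep the part with flow $0$ through bond $i$ and flow $+1$ through every other bond. The left side contributes nothing, since both terms are extended across bond $i$ and have flow $\pm1$ there. On the right, $[T_I^-,H_I]$ has a negative flow through some bond, because $k\ge3$. Only $u_1[T_I^+,h_i^-]$ contributes. This is $u_1T_I^+$ with $h_i^+$ replaced by $Y_i=[h_i^+,h_i^-]$, so all $k-1$ intervals give the same operator. Since extension is injective,
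\begin{equation}\label{Y}
[[h_{i-1}^+,Y_i],h_{i+1}^+]=0 .
\end{equation}

Let $a,a'$ be in class 1 and $b,b'$ in class 2. The operator $Y_i$ is diagonal. Its eigenvalue is $-w_i(a,b)$ on $|ab\rangle$, $w_i(a,b)$ on $|ba\rangle$, and zero on two colors of one class. The element of (\ref{Y}) from $|a\,b\,a'b'\rangle$ to $|b\,a\,b'a'\rangle$ is therefore
\[
t_{i-1}(a,b)\,t_{i+1}(a',b')\,[w_i(a,b')-w_i(a',b)]=0 .
\]
Given $a'$, choose a $G_{i+1}$-neighbor $b'$. We see that $w_i(a',b)$ is the same for all $G_{i-1}$-neighbors $b$ of any one color $a$. By connectedness it is independent of $b$. In the same way it is independent of $a'$. So $w_i$ takes one value $J_i^2\ne0$ on all pairs from different classes, and $h_i=J_iX_i$.

Next keep the part of (\ref{S}) with flow $+1$ through every bond. This projection commutes with extension, and it sends $C_j$ to $u_1\sum_{i=j}^{j+k-2}F_i^+$, where $F_i^+=[h_i^+,f_i+f_{i+1}]$. After rescaling, Lemma \ref{sum} gives operators $q_i$ such that $Z=0$ for $p=q_i+F_i^+$ and $p'=q_{i+1}$. By (\ref{uv}), the ratio $s(a,b)/t(a,b)$ is then the same for all pairs with $\hat a=1$, $\hat b=2$. This holds for $q_i+F_i^+$, and also for $q_i$ by the preceding pair of bonds. Thus $g_i(a)-g_i(b)$ is the same for all these pairs, and $g_i$ is constant on each class. As before, $H$ is of type B. We have proved that (a) implies (b).

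\section{The exact solution}\label{sec:solution}

In the MPA of \cite{Lazo2}, a particle crossing a bond acquires a factor that depends on the bond and on its own color. We need a factor that also depends on the color of the particle it passes. The construction is related to the reduction of a homogeneous two-class chain to twisted XXX chains in \cite{Pozsgay}. Here the number of classes is arbitrary and the amplitudes depend on the bond.

The \emph{reduced chain} with twists $\varphi_1,\dots,\varphi_m\neq0$ is the chain (\ref{A}) or (\ref{B}) with one color in each class, $\mu_a=0$, and
\[
\tau_j(\alpha,\beta)=1\quad(1\le j<L),\qquad\tau_L(\alpha,\beta)=\varphi_\alpha/\varphi_\beta .
\]
The \emph{sector} of a color configuration $c=(c_1,\dots,c_L)$ is the span of the configurations reached from it by exchanges. The Hilbert space is the direct sum of the sectors, and $\sum_a\mu_aN_a$ is a constant in each.

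Extend $c$ periodically to $\mathbb Z$. Let $\Lambda$ be the group of integer vectors $\nu=(\nu_\alpha)$, indexed by the classes present in $c$, with $\sum_\alpha\nu_\alpha=0$. Let $\Lambda_c$ consist of those $\nu$ for which each $\nu_\alpha$ is a period of the sequence of colors of class $\alpha$. This subgroup has finite index.

\begin{theorem}\label{sol}
Assume (\ref{flat}). For $\nu\in\Lambda_c$, let $K(\nu)$ be the product of the factors $\tau_j$ along any sequence of exchanges that takes each particle of class $\alpha$ to the position of the $\nu_\alpha$-th next particle of its class. Then $K$ is a well defined character of $\Lambda_c$. The sector of $c$ is a direct sum with one summand for each character $\varphi(\nu)=\prod_\alpha\varphi_\alpha^{\nu_\alpha}$ of $\Lambda$ that extends $K$. On this summand all $X_j$ and $\Pi_j^\alpha$ act as in the reduced chain with twists $\varphi_\alpha$, restricted to the class numbers of $c$.
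\end{theorem}

\begin{proof}
Particle $i\in\mathbb Z$ has color $c_i$ and starts at site $i$. A \emph{placement} is a bijection $\eta:\mathbb Z\to\mathbb Z$ that is increasing on each class and obeys
\[
\eta(i+L)=\eta(i)+L,\qquad\sum_{i=1}^L[\eta(i)-i]=0 .
\]
It is an element of the affine symmetric group, which is generated by the periodic transpositions $r_j$ of the sites $j,j+1$. We use two standard facts \cite{BB}. Along a reduced word two particles cross at most once. Any two reduced words of one element are related by commutations and by braid moves $r_jr_{j+1}r_j=r_{j+1}r_jr_{j+1}$.

By the first fact, a reduced word for a placement only exchanges particles of different classes. Let $\Omega(\eta)$ be the product of the corresponding $\tau_j(a,b)$. The three particles in a braid move all cross one another, so they lie in different classes. By (\ref{flat}), $\Omega(\eta)$ is independent of the reduced word. Since $\tau_j(a,b)\tau_j(b,a)=1$, we have
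\begin{equation}\label{Om}
\Omega(r_j\eta)=\tau_j(a,b)\,\Omega(\eta)
\end{equation}
for every allowed exchange $|ab\rangle\to|ba\rangle$, whether it raises or lowers the length.

Let $\cV$ be the vector space with the placements as a basis, and let $|\eta\rangle$ be the color configuration of $\eta$. The map $\eta\mapsto\Omega(\eta)|\eta\rangle$ sends $\cV$ onto the sector. By (\ref{Om}), it intertwines $X_j$ with the exchange of different classes with unit amplitude.

The group $\Lambda$ acts freely on placements by the shifts described in the theorem, and this action commutes with exchanges. Two placements have the same configuration of classes exactly when they differ by an element of $\Lambda$. They have the same configuration of colors exactly when they differ by an element of $\Lambda_c$. For $\nu\in\Lambda_c$, (\ref{Om}) shows that $\Omega(\nu\eta)/\Omega(\eta)$ is unchanged by exchanges. It is therefore independent of $\eta$. It equals $K(\nu)$ and is multiplicative in $\nu$.

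The sector is thus the quotient of $\cV$ by the relations $\nu\eta=K(\nu)\eta$, $\nu\in\Lambda_c$. Since $\Lambda_c$ has finite index, $\Lambda$ acts diagonalizably on this quotient. The eigenspace of $\varphi$ is isomorphic to the quotient of $\cV$ by the relations $\nu\eta=\varphi(\nu)\eta$, $\nu\in\Lambda$.

Now apply the same construction to the reduced chain. There $\Lambda_c=\Lambda$. Also $K(\nu)=\prod_\alpha\varphi_\alpha^{\nu_\alpha}$, because a net number $\nu_\alpha$ of particles of class $\alpha$ crosses bond $L$. We obtain the same quotient.
\end{proof}

\subsection{The commuting charges}

By Theorem \ref{sol}, any polynomial identity among the $X_j$ and $\Pi_j^\alpha$ that holds in the reduced chain for all twists also holds in the original chain.

For type A the reduced chain is the Perk-Schultz model with a diagonal twist. Its matrix $\check R_j(u)=1+\zeta^{-1}\tanh(\zeta u)P_j$, read as $1+uP_j$ for $\zeta=0$, is a regular solution of the Yang-Baxter equation \cite{PS}. It conserves the class numbers, so the twisted transfer matrices commute. We use the standard locality property of their logarithmic derivatives at $u=0$ \cite{Luscher}. For $k<L$, the derivative of order $k-1$ is a sum over $j$ of one fixed polynomial in $P_j,\dots,P_{j+k-2}$, and the twist enters only through $P_L$. The terms that involve all $k-1$ bonds form a nonzero multiple of their nested commutator.

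The same polynomials define commuting charges $Q_k$ of (\ref{A}). On an interval $I$ of $k$ sites, $(Q_k)_I$ is a nonzero multiple of $T_I\ne0$. So $Q_k$ has range exactly $k$.

For type B, fix the number $n$ of particles of class 1. The Jordan-Wigner transformation \cite{LSM} turns the reduced Hamiltonian into $\psi^\dagger M\psi$. Here $M$ is the periodic Jacobi matrix with diagonal entries $V_j$ and off-diagonal entries $J_j$, whose corner entries are multiplied by $(-1)^{n-1}(\varphi_1/\varphi_2)^{\pm1}$. The operators $Q_k=\psi^\dagger M^{k-1}\psi$ commute.

If the corner factors are absorbed in the boundary condition of $\psi$, then
\[
\psi_j^\dagger\psi_j=\Pi_j^1,\qquad\psi_{j+1}^\dagger\psi_j=X_j\Pi_j^1,\qquad\psi_j^\dagger\psi_{j+1}=\Pi_j^1X_j .
\]
Longer hops are nested commutators of these. So $Q_k$ is a polynomial in the $X_j$ and $\Pi_j^1$, with coefficients independent of $n$ and of the twists. It therefore defines a charge of (\ref{B}), and these charges commute. The longest terms of $Q_k$ have coefficients $J_j\cdots J_{j+k-2}\ne0$ and change both end sites, so its range is $k$. We have proved that (b) implies (c).

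For an interacting chain of type A we have $d\ne0$, so only case (i) of Lemma \ref{lead} can occur. The leading part of any charge of range $2\le k<L/2$ is then proportional to that of $Q_k$. Subtracting a multiple of $Q_k$ lowers the range. Induction on $k$ completes the proof of Theorem \ref{main}.

\subsection{Removable and nonremovable inhomogeneities}

A \emph{gauge transformation} is a conjugation by a product of invertible diagonal one-site matrices. Suppose that
\begin{equation}\label{gauge}
t_j(a,b)=t(a,b)\,\gamma_j(a)/\gamma_j(b).
\end{equation}
A gauge transformation then removes the $\gamma_j$ from all bonds but one, where they leave a diagonal twist. The constraints of \cite{Lazo2} consist of constant diagonal couplings and amplitudes of the form (\ref{gauge}), with $\gamma_j(1)=1$ and $\gamma_j(a)=1/g_a(j,j+1)$ in the notation used there. Those chains are gauge transforms of twisted homogeneous chains.

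The same holds for every chain of type A with $m\ge3$. By (\ref{flat}), the ratio $R=\tau_{j+1}/\tau_j$ obeys $R(a,b)R(b,a)=1$, and $R(a,b)R(b,c)=R(a,c)$ for three different classes. Fix a color $o$ in class 1 and put $\gamma(b)=R(b,o)$ for $\hat b\ne1$. For $\hat a=1$ put $\gamma(a)=R(a,b)\gamma(b)$ with any $\hat b\ne1$. Two choices of $b$ in different classes give the same value, and so all choices do. Then $R(a,b)=\gamma(a)/\gamma(b)$, and (\ref{gauge}) follows. For $m=2$, (\ref{gauge}) is automatic in type A if one class has a single color, as is always the case for $N\le3$.

If $m=2$ and both classes have at least two colors, the cross ratios
\begin{equation}\label{chi}
\chi_j=\frac{\tau_j(a,b)\,\tau_j(a',b')}{\tau_j(a,b')\,\tau_j(a',b)}\qquad(\hat a=\hat a'=1,\ \hat b=\hat b'=2)
\end{equation}
are gauge invariant and can be chosen independently on each bond. With classes of sizes $N'$ and $N-N'$, there are $(N'-1)(N-N'-1)$ such parameters per bond. These chains are integrable for every $\Delta$. If some $\chi_j$ depends on $j$, no gauge transformation turns them into twisted homogeneous chains.

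Theorem \ref{sol} is explicit for two classes. Take $c=(a_1,\dots,a_n,b_1,\dots,b_{L-n})$ with $0<n<L$, $\hat a_i=1$ and $\hat b_i=2$. Extend the two sequences periodically, and let $\ell$ be their least common period. When particle $i$ of class 1 crosses bond $j$, it passes particle $j+1-i$ of class 2. The sector therefore consists of $\ell$ spin-$\frac12$ chains, whose twists $\varphi=\varphi_1/\varphi_2$ are the roots of
\begin{equation}\label{K}
\varphi^\ell=\prod_{j=1}^L\prod_{i=1}^\ell\tau_j(a_i,b_{j+1-i}).
\end{equation}
For type A with $\epsilon_1=\epsilon_2=1$ these are twisted XXZ chains. The usual Bethe ansatz \cite{YY} gives
\begin{equation}
\begin{split}
E&=\Delta(L-2n)+2J\sum_{i=1}^n\cos k_i+\sum_a\mu_aN_a,\\
\varphi\,e^{{\rm i}k_iL}&=(-1)^{n-1}\prod_{l\ne i}\frac{J(1+e^{{\rm i}(k_i+k_l)})-2\Delta e^{{\rm i}k_i}}{J(1+e^{{\rm i}(k_i+k_l)})-2\Delta e^{{\rm i}k_l}} .
\end{split}
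\end{equation}
For type B the energies are $\sum_a\mu_aN_a$ plus the sum of any $n$ of the $L$ eigenvalues of $M$.

The cross ratios do enter the twists. Let $L$ and $n$ be even, and let the two sequences alternate as $a,a',\dots$ and $b,b',\dots$. Interchanging $b$ and $b'$ divides the right side of (\ref{K}) by $\chi_1\chi_3\cdots\chi_{L-1}/(\chi_2\chi_4\cdots\chi_L)$. This factor can be any nonzero number, whereas it equals $1$ for a twisted homogeneous chain.

\section{Discussion and conclusions}

For every $N$, the inhomogeneous $U(1)^N$ chains with connected exchange graphs that have a higher local charge are exactly (\ref{A}) and (\ref{B}). All others have no charge of range $3\le k<L/2$. Beyond gauge transformations and a boundary twist, only two kinds of inhomogeneity are compatible with such charges, and both require exactly two classes. One is the variation of $J_j$ and $V_j$ in type B, which extends the inhomogeneous XX chain and the $su(N)$ XX chain of \cite{MM}. The other is the variation of the cross ratios (\ref{chi}). It survives the interaction and first appears at $N=4$.

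As an application to the gauge theory models, consider the three-scalar Leigh-Strassler chain with a deformation parameter $\mathsf q_j\ne0$ that varies along the chain. Its density on bond $j$ is $\sum_{a\in\mathbb Z_3}|v_a\rangle\langle v_a|$, with $|v_a\rangle=|a,a+1\rangle-\mathsf q_j|a+1,a\rangle$. Here $w=|\mathsf q_j|^2$, $\xi=\frac12(1+|\mathsf q_j|^2)$ and $z(1,2,3)=\frac32(|\mathsf q_j|^2-1)$. Equation (\ref{z}) requires $|\mathsf q_j|=1$, as in the homogeneous case \cite{BC,FKM}. Equation (\ref{hex}) then requires $\mathsf q_j^3$ to be independent of $j$. Under these two conditions the chain is of type A, so they are necessary and sufficient.

A second application is the exclusion process on a ring with positive bond dependent rates in both directions. Here $-U$ is the sum of the two rates, so a higher charge requires type A and a constant sum. The field on a site is proportional to the jump of the difference of the rates across that site. These jumps must be equal and add to zero. Higher local charges therefore exist only for uniform rates, and a single slow bond removes all of them.

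The hypotheses of Theorem \ref{main} cannot simply be dropped. A bound on $k$ close to $L/2$ is needed because $H^2$ is always conserved and has range at most $L/2+2$. If some colors never exchange with the rest, the projectors onto them are conserved site by site, and their products are charges for any values of the other couplings. We have not classified chains with a disconnected $G_j$, which include open chains and totally asymmetric processes. The theorem also makes no statement about quasilocal charges, or about solvability restricted to a single sector.

\end{document}
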